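\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Jac}[2]{\left(\frac{#1}{#2}\right)}

\title{Optimal topological embeddings of homology lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edmonds proved that every homology lens space embeds locally flatly in
$\#_8\CP$. We show that six copies of $\CP$ suffice and that five do not.
We determine exactly which linking forms can require six. More generally,
we determine which closed simply connected $4$-manifolds with indefinite or
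diagonalizable intersection form contain all lens spaces. We also disprove
Edmonds' conjecture that every lens space embeds in a sufficiently large
connected sum of copies of any given simply connected $4$-manifold. Its
analogue for rational homology spheres fails even for $\CP$.
\end{abstract}

\section{Introduction}

Manifolds are topological, compact and oriented, and embeddings are locally
flat. For coprime integers $p\ge1$ and $q$, let $[q/p]$ be the $\Q/\Z$-valued
bilinear form on $\Z/p$ that takes the value $q/p$ on $(1,1)$. A
\emph{homology lens space of type $(p,q)$} is a closed connected $3$-manifold
with $H_1\cong\Z/p$ whose linking form is $[q/p]$ for one of its orientations.
The lens space $L(p,q)$ is an example.

\subsection*{Previous results}

Edmonds \cite{E} proved that every homology lens space embeds in each of
\[
\#_2(\CP\#\CPb),\qquad \#_4\,S^2\times S^2,\qquad \#_8\CP .
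\]
He remarked that $\#_5\CP$ suffices if $p$ is odd or $q\equiv\pm1\pmod p$.
Edmonds and Livingston \cite{EL} had shown that $L(8k,1)$ does not embed in
$\#_4\CP$ for $k>2$. So the least $n$ for which $\#_n\CP$ contains all lens
spaces was known to satisfy $5\le n\le 8$. To our knowledge neither bound has
been improved since; the upper bound $8$ is the one quoted in \cite{AP} and,
in 2026, in \cite{GK}. Later work has shown that all three of Edmonds'
statements fail for smooth embeddings \cite{AGL,AP,GK}.

Edmonds also conjectured \cite[Conjecture 1.3]{E} that for every closed simply
connected $4$-manifold $X$ (with $b_2>0$ understood), every homology lens
space embeds in $\#_nX$ for some $n$. He noted that this holds for indefinite
$X$, and that the same conjecture may be posed for rational homology spheres.
He reported that Fang had found $3$-manifolds with large $b_1$ which embed in
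no definite simply connected $4$-manifold.

\subsection*{New results}

Write $p=2^km$ with $m$ odd. Call $(p,q)$ \emph{exceptional} if $k\ge3$ and
one of the two numbers $q_0=\pm q$ satisfies
\[
q_0\equiv1\pmod 8,\qquad \Jac{q_0}{m}=1,\qquad
q_0\text{ is not a square modulo }m .
\]
Here $\Jac{\cdot}{\cdot}$ is the Jacobi symbol.

\begin{mainthm}\label{A}
\leavevmode
\begin{enumerate}
\item Every homology lens space embeds in $\#_6\CP$.
\item The number $6$ is optimal, even for lens spaces. If
$\ell\equiv6\pmod{17}$ is prime, then $L(24\ell,17)$ does not embed in
$\#_5\CP$. The first member of this infinite family is $L(552,17)$.
\item All homology lens spaces of type $(p,q)$ embed in $\#_5\CP$ if and only
if $(p,q)$ is not exceptional.
\end{enumerate}
\end{mainthm}

The next theorem contains all three of Edmonds' statements. By Donaldson's
diagonalization theorem, its hypothesis holds for every smoothable $X$.

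\begin{mainthm}\label{B}
Let $X$ be a closed simply connected $4$-manifold whose intersection form is
indefinite or diagonalizable over $\Z$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every homology lens space embeds in $X$.
\item[(b)] Every lens space embeds in $X$.
\item[(c)] One of the following holds: the form is odd and $b_2\ge6$; the
form is odd and $\min(b_2^+,b_2^-)\ge2$; the form is even and $b_2\ge8$.
\end{enumerate}
\end{mainthm}

In particular, Edmonds' other two bounds are optimal. Also, every homology
lens space embeds in the K3 surface and in $\CP\#_5\CPb$, while some lens
spaces do not embed in $\CP\#_4\CPb$.

For general definite forms no lower bound on $b_2$ is sufficient, because
Edmonds' conjecture is false.

\begin{mainthm}\label{C}
\leavevmode
\begin{enumerate}
\item Let $X$ be the closed simply connected $4$-manifold whose intersection
form is the Leech lattice. Then $\mathbb{RP}^3$ embeds in no $\#_nX$.
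\item For every $D\ge1$ there is a closed simply connected $4$-manifold $X$
with $b_2>0$ and the following property. If a rational homology sphere $M$
with $|H_1(M)|\le D$ embeds in some $\#_nX$, then $|H_1(M)|$ is a square.
\end{enumerate}
\end{mainthm}

Thus the conjecture fails for every $L(p,q)$ with $p$ not a square. The
version for rational homology spheres fails already for $X=\CP$.

\begin{mainthm}\label{D}
There is a rational homology $3$-sphere that embeds in no $\#_n\CP$.
\end{mainthm}

For the embeddings we follow Edmonds' strategy: present the linking form by
small lattices using Dirichlet's theorem, then apply the theorems of Boyer,
Stong and Freedman. The gain comes from iterating a reciprocity step
(Lemma~\ref{step}) in place of blowing up and down. For optimality we combine
a $2$-adic obstruction with Casson--Gordon invariants, whose use in embedding
problems goes back to Gilmer and Livingston \cite{GL}.

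\section{Lattices and splittings}

A \emph{lattice} $L$ is a finitely generated free abelian group with a
nondegenerate symmetric integral bilinear form. It is \emph{even} if all
squares $x\cdot x$ are even, and \emph{odd} otherwise. Its dual is
$L^*\subset L\otimes\Q$. We say that $L$ \emph{presents} the form
$x\cdot y\bmod\Z$ on the group $L^*/L$, which has order $|\det L|$. Adding
summands $\langle\pm1\rangle$ does not change the presented form. We have
$[q/p]\cong[q'/p]$ if and only if $q'\equiv qt^2\pmod p$ for a unit $t$.

A sublattice is \emph{primitive} if the quotient is torsion-free. A primitive
sublattice of a unimodular lattice and its orthogonal complement present
opposite forms.

If a rational homology sphere $M$ bounds $U$, then
$H_2(U,M;\Q)\cong H_2(U;\Q)$, so relative classes have rational intersection
numbers. We choose the sign of the linking form $\lambda_M$ so that the
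standard formula reads
\begin{equation}\label{link}
\lambda_M(\partial x,\partial y)=x\cdot y \bmod \Z,\qquad x,y\in H_2(U,M).
\end{equation}
Thus $\lambda_M$ is minus the usual linking number modulo $\Z$. Whether $M$
embeds in $X$ does not depend on the orientation of either manifold.

Suppose that a rational homology sphere $M$ is embedded in a closed simply
connected $4$-manifold $X$. Then $X=U\cup_MV$, with $\partial U=M$ and
$\partial V=-M$. We keep this notation throughout.

\begin{lem}\label{split}
Put $L=H_2(U)$ and $K=H_2(V)$. These are orthogonal sublattices of $H_2(X)$,
and there is an exact sequence
\begin{equation}\label{MV}
0\to L\oplus K\to H_2(X)\xrightarrow{\ \partial\ } H_1(M)\to
H_1(U)\oplus H_1(V)\to0 .
\end{equation}
Moreover
\[
|H_1(M)|=|\det L|\,|H_1(U)|^2=|\det K|\,|H_1(V)|^2 .
\]
If $H_1(U)=H_1(V)=0$, then $L$ is primitive in $H_2(X)$ and presents
$\lambda_M$.
\end{lem}

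\begin{proof}
Since $H_2(M)=H_1(X)=0$, the sequence is the Mayer--Vietoris sequence. The
groups $L$ and $K$ are orthogonal and their sum has finite index, so both are
nondegenerate.

The group $H_2(U,M)\cong H^2(U)$ has torsion subgroup of order $|H_1(U)|$ and
torsion-free quotient $L^*$. The order formula now follows from the exact
sequence
\[
0\to L\to H_2(U,M)\to H_1(M)\to H_1(U)\to0,
\]
and likewise for $V$. If $H_1(U)=0$, this sequence and \eqref{link} show that
$L$ presents $\lambda_M$. Finally, $H_2(X)/L$ injects into
$H_2(X,U)\cong H^2(V)$, which is torsion-free if $H_1(V)=0$.
\end{proof}

In the other direction we use the following theorem.

\begin{prop}[Boyer \cite{B}, Stong \cite{S}]\label{real}
Let $M$ be a rational homology sphere, let $L$ be a lattice, and let
$\phi\colon L^*/L\to (H_1(M),\lambda_M)$ be an isometry. Then $M$ bounds a
simply connected $4$-manifold $U$ with $H_2(U)=L$, such that
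$\partial\colon L^*=H_2(U,M)\to H_1(M)$ induces $\phi$. If $L$ is odd, then
both values of the Kirby--Siebenmann invariant occur among simply connected
$4$-manifolds with boundary $M$ and form $L$.
\end{prop}

See also \cite[Theorem 2.2 and Remark 2.3]{E}. Since $\phi$ is not mentioned
there, we recall why the construction realizes it. Let $A$ be the Gram matrix
of a basis $e_1,\dots,e_n$ of $L$. Choose a framed link in $M$ whose
components represent the classes $\phi(e_i^*)$. After adding clasps and
twists, its rational linking matrix is $-A^{-1}$. Let $E$ be its exterior,
with meridians $m_i$ and framing curves $l_i$. These curves generate
$H_1(E)$.

Linking numbers with the components define a map $H_1(E)\to\Q^n$. It is
injective: a class in the kernel vanishes in $H_1(M)$ because $\lambda_M$ is
nonsingular, so it is a combination of the $m_i$, which map to the standard
basis. Hence $-m_i=\sum_j A_{ij}l_j$, and the $l_i$ are a basis of $H_1(E)$.
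Surgery therefore gives a homology sphere, in which the dual link has linking
matrix $A$. This homology sphere bounds a contractible manifold \cite{F}.
Attaching $2$-handles along the dual link gives $U$, and the boundaries of the
cocores are the $l_i$.

We also use Freedman's classification \cite{F,FQ}. A closed simply connected
$4$-manifold is determined by its intersection form and its Kirby--Siebenmann
invariant, and by the form alone if the form is even. An indefinite unimodular
lattice is determined by its parity and its signature $(b^+,b^-)$, and a
definite one of rank at most $7$ is diagonalizable \cite[Chapter II]{MH}.

\begin{lem}\label{glue}
Let $L$ and $K$ present $\lambda_M$ and $-\lambda_M$, and suppose that at
least one of them is odd. Let $X$ be a closed simply connected $4$-manifold
whose form is odd and has the same signature $(b^+,b^-)$ as $L\oplus K$. If
$X$ is indefinite or $b_2(X)\le7$, then $M$ embeds in $X$.
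\end{lem}

\begin{proof}
Realize $L$ and $K$ by simply connected manifolds $U$ and $V$ with boundaries
$M$ and $-M$. Their union is simply connected. Its form is odd and has the
signature of $X$, so it is isomorphic to the form of $X$. The
Kirby--Siebenmann invariant is additive under this gluing, and we may choose
it freely on an odd piece. So we can arrange that $U\cup_MV\cong X$.
\end{proof}

\section{Small presentations of cyclic forms}

\begin{lem}\label{step}
Let $a$ and $p$ be coprime positive integers, and let $\epsilon=\pm1$.
Suppose that $N$ presents $[-\epsilon p/a]$. Then $[\epsilon a/p]$ is
presented by a lattice $L\supset N$ with
$L\otimes\Q\cong(N\otimes\Q)\oplus\langle\epsilon p/a\rangle$. In particular,
$L$ is odd if $N$ is odd.
\end{lem}

\begin{proof}
Choose $v\in N^*$ with $v\cdot v\equiv-\epsilon p/a\pmod\Z$. Adjoin to
$N\otimes\Q$ an orthogonal vector $w$ with $w\cdot w=\epsilon p/a$, and put
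$L=N+\Z(v+w)$. The form on $L$ is integral, and $|\det L|=a\cdot p/a=p$. The
vector $w/(w\cdot w)$ lies in $L^*$ and has square $\epsilon a/p$. Its order
in $L^*/L$ is therefore a multiple of $p$, so it is a generator.
\end{proof}

Taking $N=\langle a\rangle$ and $\epsilon=1$ gives the following statement.
\begin{quote}
$(*)$ If $a>0$, $a\equiv q\pmod p$, and $-p$ is a square modulo $a$, then
$[q/p]$ has a presentation of signature $(2,0)$ containing a vector of
square $a$.
\end{quote}

Write $p=2^km$ with $m$ odd. For positive $a$ prime to $2p$, quadratic
reciprocity gives
\begin{equation}\label{kappa}
\kappa(a):=\Jac{-p}{a}
=(-1)^{\frac{a-1}2\cdot\frac{m+1}2}\Jac2a^{k}\Jac am .
\end{equation}
So $\kappa$ extends to a real Dirichlet character modulo $8m$, and
$\kappa(-1)=-1$.

\begin{prop}\label{pres}
Let $p\ge1$ and $q$ be coprime.
\begin{enumerate}
\item[(a)] If $q$ is odd and $\kappa(q)=1$, then $[q/p]$ has an odd
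presentation of signature $(2,0)$.
\item[(b)] If $p\equiv1,3$ or $5\pmod8$, then $[q/p]$ has a presentation of
signature $(2,0)$. It can be taken odd if $p\equiv1\pmod4$.
\item[(c)] Unless $8\mid p$ and $q\equiv7\pmod8$, the form $[q/p]$ has a
presentation of signature $(3,0)$. It can be taken odd if $p$ is odd.
\item[(d)] The form $[q/p]$ always has odd presentations of signatures
$(4,0)$ and $(3,1)$.
\end{enumerate}
\end{prop}

Parts (a) and (b) refine the argument of \cite[Theorem 3.2]{E}. Similar
rank two computations for odd $p$ appear in \cite[Section 2]{GK}.

\begin{proof}
(a) By Dirichlet's theorem there is a prime $\ell\equiv q\pmod{8p}$. Then
$\Jac{-p}{\ell}=\kappa(q)=1$, so $(*)$ applies with $a=\ell$, which is odd.

(b) Since $p$ is odd, we may change $q$ by a multiple of $p$ so that it is
odd, with either residue modulo $4$. If $p\equiv1\pmod4$, then
$\kappa(q)=(-1)^{(q-1)/2}\Jac qp$. One of the two choices has $\kappa(q)=1$,
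and (a) applies.

If $p\equiv3\pmod8$, then $\kappa(q)=\Jac qp$, so (a) applies when
$\Jac qp=1$. When $\Jac qp=-1$, choose an odd prime $\ell$ with
$2\ell\equiv q\pmod p$. Then
\[
\Jac{-p}{\ell}=\Jac \ell p=\Jac2p\Jac qp=1 .
\]
So $-p$ is a square modulo $2\ell$, and $(*)$ applies with $a=2\ell$.

(c) The hypothesis lets us choose a positive $a\equiv q\pmod p$ with
$a\equiv1,3$ or $5\pmod 8$. Indeed, if $8\nmid p$, the class of $q$ modulo $p$
meets at least two odd classes modulo $8$. If $p$ is odd, we take
$a\equiv1\pmod4$. Apply (b) to $[-p/a]$, and then apply Lemma~\ref{step} with
$\epsilon=1$.

(d) For $\epsilon=\pm1$, choose a positive odd $a\equiv\epsilon q\pmod p$. By
(c), the form $[-\epsilon p/a]$ has an odd presentation of signature $(3,0)$.
Lemma~\ref{step} gives an odd presentation of $[\epsilon a/p]=[q/p]$. Its
signature is $(4,0)$ if $\epsilon=1$ and $(3,1)$ if $\epsilon=-1$.
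\end{proof}

\section{The embeddings}\label{sec:emb}

Let $M$ be a homology lens space with $\lambda_M=[q/p]$. In this section we
prove Theorem~\ref{A}(1), the ``if'' part of Theorem~\ref{A}(3), and the
implication (c)$\Rightarrow$(a) of Theorem~\ref{B}. Orient $X$ so that
$b^+\ge b^-$, where $b^\pm=b_2^\pm(X)$.

\subsection*{Odd forms}

We may take $q$ odd. Since $\kappa(-1)=-1$, we may reverse the orientation of
$M$ if necessary so that $\kappa(q)=1$. By Proposition~\ref{pres}(a),
$\lambda_M$ has an odd presentation $L$ of signature $(2,0)$.

The form $-\lambda_M$ has presentations of signatures $(4,0)$ and $(3,1)$ by
Proposition~\ref{pres}(d). It is also presented by $-L$, of signature $(0,2)$.
By Lemma~\ref{glue}, $M$ embeds in every closed simply connected $4$-manifold
with an odd form of signature
\[
(6,0),\qquad(5,1)\qquad\text{or}\qquad(2,2).
\]
This proves Theorem~\ref{A}(1). By Freedman's classification, every odd $X$ as
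in Theorem~\ref{B}(c) is the connected sum of one of these manifolds with
copies of $\CP$ and $\CPb$. So $M$ embeds in $X$.

Now suppose that $(p,q)$ is not exceptional. If Proposition~\ref{pres}(c)
applies to $[-q/p]$, then Lemma~\ref{glue}, with ranks $2$ and $3$, embeds $M$
in $\#_5\CP$. Otherwise $8\mid p$ and $q\equiv1\pmod8$, and \eqref{kappa}
gives $\Jac qm=\kappa(q)=1$. As $(p,q)$ is not exceptional, $q$ is a square
modulo $m$. It is also a square modulo $2^k$, hence modulo $p$. So
$\langle p\rangle$ presents $\lambda_M$. Combining it with the odd
presentation of $-\lambda_M$ of signature $(4,0)$ again embeds $M$ in
$\#_5\CP$.

\subsection*{Even forms}

An even lattice $L$ has a discriminant quadratic form $x\cdot x\bmod2\Z$ on
$L^*/L$. Every nondegenerate finite quadratic form $Q$ has a signature
$\operatorname{sign}Q\in\Z/8$. By Milgram's formula it equals $t_+-t_-$ for
each even lattice of signature $(t_+,t_-)$ with discriminant form $Q$.
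Conversely, by Nikulin \cite[Corollary 1.10.2]{N}, such a lattice exists
whenever $t_\pm\ge0$, $t_+-t_-\equiv\operatorname{sign}Q\pmod 8$, and
$t_++t_-$ exceeds the minimal number of generators of the underlying group.

Let $X$ be even and indefinite with $b_2\ge8$. Then $b^+\ge4$, $b^-\ge1$ and
$b^+\equiv b^-\pmod8$. Choose $q'\equiv q\pmod p$ with $pq'$ even. Then
$Q(j)=j^2q'/p\bmod 2\Z$ is a quadratic form on $H_1(M)=\Z/p$ with bilinear
form $\lambda_M$. After reversing $M$ and negating $Q$ if necessary,
$\operatorname{sign}Q$ is $0$, $1$, $2$, $3$ or $4$. In these cases let
$(t_+,t_-)$ be, respectively,
\[
(1,1),\quad(2,1),\quad(2,0),\quad(3,0),\quad(4,0).
\]
Nikulin's theorem gives even lattices $L$ and $K$, of signatures $(t_+,t_-)$
and $(b^+-t_+,\,b^--t_-)$, with discriminant forms $Q$ and $-Q$.

Use Proposition~\ref{real} to realize these lattices, together with these
identifications, by manifolds $U$ and $V$ with boundaries $M$ and $-M$. A
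class $x\in H_2(U\cup_MV)$ restricts to relative classes $x_U$ and $x_V$ whose
boundaries agree up to sign. Hence
\[
x\cdot x=x_U\cdot x_U+x_V\cdot x_V\equiv
Q(\partial x_U)-Q(\partial x_V)=0\pmod 2 .
\]
So $U\cup_MV$ is simply connected and even, of signature $(b^+,b^-)$. It is
therefore homeomorphic to $X$.

\section{Optimality}

\subsection*{An arithmetic obstruction}

For $\eta=\pm1$, let $\Lambda_\eta=4\langle1\rangle\oplus\langle\eta\rangle$.

\begin{lem}\label{arith}
Let $p=2^km$ with $m$ odd and $k\ge3$. Let $q\equiv1\pmod8$ be prime to $p$
and not a square modulo $m$. Put $\eta=\Jac qm$. Then no primitive sublattice
of $\Lambda_\eta$ presents $[q/p]$ or $[-q/p]$.
\end{lem}

\begin{proof}
Suppose that $L$ is such a sublattice. Replacing it by its orthogonal
complement if necessary, we may assume that it has rank $1$ or $2$. In rank
$1$ we have $L=\langle\pm p\rangle$, so $q$ or $-q$ is a square modulo $p$.
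But $q$ is not a square modulo $m$, and $-q$ is not a square modulo $8$. So
$L$ has rank $2$.

Since $L^*/L$ is cyclic, the Gram matrix of $L$ has rank exactly one modulo
each prime dividing $p$. It therefore has a nonzero diagonal entry modulo each
such prime. By the Chinese remainder theorem some $x\in L$ has $x\cdot x$
prime to $p$, and we may take $x$ primitive. Extend it to a basis $x,x'$, with
Gram matrix
\[
\begin{pmatrix}a&b\\ b&c\end{pmatrix},\qquad ac-b^2=\delta p,\quad\delta=\pm1 .
\]
The second dual basis vector has square $\delta a/p$, so it generates
$L^*/L$. Thus $a\equiv\pm qt^2\pmod p$ for a unit $t$. In particular
$a\equiv\pm1\pmod8$.

By \eqref{kappa}, the function $n\mapsto\Jac pn=\Jac{-1}{n}\kappa(n)$ extends
to a real character modulo $8m$, and $8m$ divides $p$. This character takes
the value $1$ at $-1$ and the value $\eta$ at $q$. Also
$-\delta p\equiv b^2\pmod a$. These two facts give
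\[
\Jac{p}{|a|}=\eta,\qquad \Jac{-\delta p}{|a|}=1 .
\]
If $\delta=-1$, then $\eta=1$. This is impossible, because $L$ is then
indefinite while $\Lambda_1$ is definite. So $\delta=1$, and $L$ is positive
definite, since $\Lambda_\eta$ has no negative definite plane. Therefore $a>0$
and $\Jac{-1}{a}=\eta$. It follows that $a\equiv\eta\pmod8$.

Now work over the $2$-adic integers $\Z_2$. Since $a$ is a unit,
$\Lambda_\eta\otimes\Z_2=\Z_2x\oplus T$, where $T=x^\perp$ is unimodular.
Since $a/\eta$ is a square in $\Z_2$, Witt cancellation gives
$T\otimes\Q_2\cong4\langle1\rangle$. The sum of four squares is anisotropic
over $\Q_2$, so $T$ has no nonzero isotropic vector.

On the other hand, $y=x'-(b/a)x$ lies in $T$, and
$y\cdot y=p/a\equiv0\pmod8$. The vector $y$ is primitive, because $x,y$ is a
basis of the primitive sublattice $L\otimes\Z_2$. So there is $z\in T$ with
$y\cdot z=1$. The plane spanned by $y$ and $z$ has determinant
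$(y\cdot y)(z\cdot z)-1\equiv-1\pmod8$. This is minus a square in $\Q_2$, so
the plane is isotropic. This is a contradiction.
\end{proof}

Lemmas~\ref{split} and~\ref{arith} exclude embeddings with $H_1(U)=H_1(V)=0$.
Since $4\mid p$, other splittings must be excluded as well.

\subsection*{Casson--Gordon invariants}

Let $\chi\colon H_1(M)\to S^1$ be a character whose order divides a prime
$\ell$. The Casson--Gordon invariant $\rho(M,\chi)\in\Q$ \cite{CG} is additive
over components, changes sign with the orientation, and vanishes for trivial
$\chi$. If $M=\partial W$ and $\chi$ extends over $W$, then
\begin{equation}\label{rho}
\rho(M,\chi)=\sigma_\chi(W)-\sigma(W),
\end{equation}
where $\sigma_\chi$ is the signature on the twisted homology
$H_2(W;\mathbb C_\chi)$. This also holds for topological $W$. Indeed, on
closed manifolds $\sigma_\chi-\sigma$ defines a homomorphism
$\Omega_4^{\mathrm{TOP}}(B\Z/\ell)\to\Z$. It vanishes on the finite index
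subgroup $\Omega_4^{\mathrm{TOP}}$, so it is zero.

We use two cases of the surgery formula \cite[Lemma 3.1]{CG}. First, let $M$
be surgery on an oriented framed link $J\subset S^3$ with linking matrix $A$,
and let $\chi$ send every meridian to $-1$. Then
\begin{equation}\label{surg}
\pm\rho(M,\chi)=\tfrac12\sum_{i,j}A_{ij}-\operatorname{sign}A+\sigma_J(-1).
\end{equation}
Second, for zero surgery $S^3_0(J)$ on a knot $J$ and the character sending
the meridian to $\omega$, the invariant is $\pm\sigma_J(\omega)$. Here
$\sigma_J$ is the Levine--Tristram signature, and the signs depend only on
conventions.

\begin{lem}\label{CGbound}
In the situation of Lemma~\ref{split}, suppose that $H_1(M)$ is generated by
$d$ elements. If a character $\chi$ of prime order factors through $H_1(U)$,
then
\[
|\rho(M,\chi)+\sigma(U)|\le b_2(U)+d .
\]
The same holds with $(-M,V)$ in place of $(M,U)$. In particular, if $H_1(M)$
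is cyclic, $b_2(X)=5$, and $\chi$ factors through $H_1(U)$ or $H_1(V)$, then
$|\rho(M,\chi)|\le11$.
\end{lem}

\begin{proof}
Let $\ell$ be the order of $\chi$, and let $\zeta=e^{2\pi i/\ell}$. The
manifold $U$ is homotopy equivalent to a finite complex. The $\chi$-twisted
cellular chain complex is a complex of free $\Z[\zeta]$-modules. Its reduction
modulo $1-\zeta$ is the ordinary chain complex with coefficients in $\F_\ell$.
Ranks of matrices do not increase under reduction, so
\[
|\sigma_\chi(U)|\le\dim H_2(U;\mathbb C_\chi)\le\dim H_2(U;\F_\ell)
\le b_2(U)+d .
\]
The last inequality holds because $H_2(U)$ is free and $H_1(U)$ is a quotient
of $H_1(M)$. Now apply \eqref{rho}.
\end{proof}

The next lemma is a form of the standard satellite formula; compare
Litherland \cite{L}. Let $\tau$ be the Levine--Tristram signature of the
trefoil, with the handedness chosen so that $\tau(\omega)=2$ when
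$\operatorname{Re}\omega\le0$. Note that $\tau(1)=0$.

\begin{lem}\label{infect}
Let $M$ be a rational homology sphere, let $h\in H_1(M)$, and let $j\in\Z$.
There is a rational homology sphere $M'$ with an isometry
$H_1(M')\cong H_1(M)$ under which
\[
\rho(M',\chi)=\rho(M,\chi)+j\,\tau(\chi(h))
\]
for all characters $\chi$ of prime order.
\end{lem}

\begin{proof}
Represent $h$ by a knot $\gamma$, and let $J$ be a knot in $S^3$. Form $W$
from $M\times I$ and $S^3_0(J)\times I$ by identifying a tubular neighbourhood
of $\gamma\times\{1\}$ with the surgery solid torus in
$S^3_0(J)\times\{0\}$. The new boundary component $M'$ is $M$ with the
neighbourhood of $\gamma$ replaced by the exterior of $J$. This exterior is a
homology solid torus, and the longitude of $J$ is glued to the meridian of
$\gamma$. So $M'$ has the same homology and linking form as $M$.

The character $\chi$ extends over $W$ and sends the meridian of $J$ to
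$\chi(h)$. The first homology of the solid torus injects into that of
$S^3_0(J)$, with either ordinary or twisted coefficients. (The twisted group
is zero if $\chi(h)\ne1$.) By Mayer--Vietoris, the second homology of $W$
comes from $\partial W$ in both cases. Hence $\sigma(W)=\sigma_\chi(W)=0$, and
\eqref{rho} gives $\rho(M',\chi)=\rho(M,\chi)\pm\sigma_J(\chi(h))$. Take $J$
to be a sum of $|j|$ trefoils of the appropriate handedness.
\end{proof}

\subsection*{Completion of the proofs of Theorems~\ref{A} and~\ref{B}}

\begin{prop}\label{examples}
Let $X$ be a closed simply connected $4$-manifold with form $\Lambda_\eta$.
Let $\ell$ be an odd prime, with $\ell\equiv6\pmod{17}$ if $\eta=1$ and
$\ell\equiv2\pmod{17}$ if $\eta=-1$. Then $M=L(24\ell,17)$ does not embed in
$X$.
\end{prop}

\begin{proof}
The number $17$ is $1$ modulo $8$ and is not a square modulo $3$. Also
$\Jac{17}{3\ell}=-\Jac{\ell}{17}=\eta$. Suppose that $M$ embeds. By
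Lemmas~\ref{split} and~\ref{arith}, one of $H_1(U)$ and $H_1(V)$ is nonzero.
The square of its order divides $24\ell$, so its order is $2$. The unique
character $\chi$ of order $2$ on $H_1(M)$ therefore factors through it.
Lemma~\ref{CGbound} gives $|\rho(M,\chi)|\le11$.

Put $(b,c)=(2,9)$ if $\eta=1$, and $(b,c)=(6,3)$ if $\eta=-1$. Then $bc-1=17$.
The number $a=(24\ell+c)/17$ is an odd integer, and $a\ge27$ because
$\ell\ge19$. We have
\[
\frac{24\ell}{17}=a-\frac1{b-\frac1c}.
\]
So $\pm M$ is surgery on a chain $J$ of three unknots with framings $a,b,c$.
Orient the chain so that adjacent components have linking number $1$. The row
sums $a+1$, $b+2$, $c+1$ of the linking matrix are even. Hence sending every
meridian to $-1$ defines a character, which must be $\chi$.

The link $J$ is a connected sum of two Hopf links, so $|\sigma_J(-1)|\le2$. By
\eqref{surg},
\[
|\rho(M,\chi)|\ge\tfrac12(a+b+c+4)-3-2\ge15 .
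\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Part (1) and the ``if'' direction of (3) were proved in
Section~\ref{sec:emb}. Part (2) is Proposition~\ref{examples} with $\eta=1$.

Let $(p,q)$ be exceptional, and let $h$ generate $H_1(L(p,q))$. For each prime
$\ell\mid p$, choose a character $\chi_\ell$ of order $\ell$ with
$\operatorname{Re}\chi_\ell(h)\le0$. Lemma~\ref{infect} with $j$ large gives a
homology lens space $M$ of type $(p,q)$ with $\rho(M,\chi_\ell)>11$ for all
these $\ell$.

Suppose that $M$ embeds in $\#_5\CP$. Some $\chi_\ell$ factors through any
given nonzero quotient of $\Z/p$. So Lemma~\ref{CGbound} forces
$H_1(U)=H_1(V)=0$. By Lemma~\ref{split}, a primitive sublattice of $\Lambda_1$
presents $[\pm q_0/p]$. This contradicts Lemma~\ref{arith}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We proved (c)$\Rightarrow$(a) in Section~\ref{sec:emb}, and
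(a)$\Rightarrow$(b) is trivial. Suppose that (c) fails, and orient $X$ so that
$b^+\ge b^-$.

If $X$ is odd, then $b^-\le1$ and $b_2\le5$. The connected sum of $X$ with
$5-b_2$ copies of $\CP$ has form $\Lambda_1$ or $\Lambda_{-1}$. By
Proposition~\ref{examples}, some lens space does not embed in this sum. Hence
it does not embed in $X$.

If $X$ is even, then $b_2<8$, so $b^+=b^-\le3$. Suppose that $L(5,1)$ embeds.
By Lemma~\ref{split}, $H_1(U)=H_1(V)=0$, and the even lattice $H_2(U)$
presents $[\pm1/5]\cong[4/5]$. The positive definite root lattice $A_4$ also
presents this form. On a group of odd order, the bilinear form determines the
discriminant quadratic form. Milgram's formula therefore gives
$\sigma(U)\equiv4\pmod8$. This is impossible when $b^\pm\le3$.
\end{proof}

\section{Counterexamples to Edmonds' conjecture}

Let $X$ be a closed simply connected $4$-manifold with positive definite form
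$\Lambda$. Every positive definite unimodular lattice occurs in this way
\cite{F}. Suppose that a rational homology sphere $M$ embeds in $\#_nX$. Put
$\Gamma=H_2(\#_nX)=\Lambda^{\oplus n}$, and let $L,K\subset\Gamma$ be as in
Lemma~\ref{split}. Let $P$ and $P'=1-P$ be the orthogonal projections onto
$L\otimes\R$ and $K\otimes\R$. Both are defined over $\Q$.

If $2H_1(M)=0$, then \eqref{MV} gives $2\Gamma\subset L\oplus K$. In that case
\begin{equation}\label{refl}
R=2P-1\ \text{ is an isometry of $\Gamma$, and }R^2=1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{C}(1)]
The Leech lattice $\Lambda$ is even and unimodular, of rank $24$ and minimum
$4$. We first show that it has no primitive sublattice of determinant at most
$2$, other than $0$ and $\Lambda$. By passing to the orthogonal complement, it
is enough to consider ranks $1\le r\le12$.

The open unit balls centred at the lattice points are disjoint. So the
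determinant is at least $v_r^2$, where $v_r$ is the volume of the unit
$r$-ball. We have $v_r>1.8$ for $1\le r\le11$, and $v_{12}=\pi^6/720>1$. This
leaves only rank $12$ and determinant $2$. But an even lattice of determinant
$2$ has odd rank, since its form modulo $2$ is alternating with a
one-dimensional radical. This proves the assertion. In particular $\Lambda$ is
indecomposable.

Suppose that $\mathbb{RP}^3$ embeds in $\#_nX$. By Lemma~\ref{split}, $L$ is
primitive of determinant $2$. It is the fixed lattice of the involution
\eqref{refl}. By Eichler's theorem, a positive definite lattice splits
uniquely into indecomposable summands \cite[II.6.4]{MH}. So $R$ permutes the
$n$ copies of $\Lambda$, and $L$ is an orthogonal sum with one term for each
orbit. An invariant copy contributes a primitive sublattice of $\Lambda$,
whose determinant is not $2$. A pair of interchanged copies contributes
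$\Lambda$ with its form doubled, of determinant $2^{24}$. Hence
$\det L\ne2$, a contradiction.
\end{proof}

For part (2) we use two results from the geometry of numbers. The Hermite
constant $\gamma_r$ is the least number such that every discrete subgroup $S$
of rank $r$ in a Euclidean space has a nonzero vector of square at most
$\gamma_r(\det S)^{1/r}$. Here $\det S$ is the Gram determinant.
\begin{itemize}
\item (Kabatiansky--Levenshtein \cite{KL}; see \cite[Chapter 1]{CS}.) We have
$\limsup_{r\to\infty}\gamma_r/r\le1.744/(2\pi e)$.
\item (Conway--Thompson \cite[II.9.5]{MH}.) As $N\to\infty$, there are
positive definite unimodular lattices of rank $N$ with minimum at least
$(1-o(1))N/(2\pi e)$.
\end{itemize}
The proof works because $1.744<2$.

\begin{proof}[Proof of Theorem~\ref{C}(2)]
Choose $r_0$ such that $\gamma_rD^{2/r}\le1.8\,r/(2\pi e)$ for all $r\ge r_0$.
Then choose a positive definite unimodular lattice $\Lambda$, of rank $N>0$
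and minimum $\mu$, such that $\mu>0.9\,N/(2\pi e)$ and $\mu>\gamma_rD^{2/r}$
for all $r<r_0$. It follows that
\begin{equation}\label{mu}
\mu>\gamma_rD^{2/r}\min\Bigl(1,\frac N{2r}\Bigr)\qquad\text{for all }r\ge1 .
\end{equation}
Let $X$ have form $\Lambda$, and suppose that $M\subset\#_nX$ with
$|H_1(M)|\le D$. Then $L\oplus K$ has index at most $D$ in $\Gamma$.

We claim that each of the $n$ summands $\Lambda\subset\Gamma$ satisfies
$P\Lambda=0$ or $P'\Lambda=0$. Suppose not. The groups $P\Lambda\subset L^*$
and $P'\Lambda\subset K^*$ are discrete, of ranks $r$ and $s$ with
$1\le r,s\le N$.

On $E=\Lambda\otimes\R$, write $Px\cdot Px=Tx\cdot x$, where $T\colon E\to E$
is self-adjoint. Then $P'x\cdot P'x=(1-T)x\cdot x$. The operator $T$ has the
eigenvalue $0$ with multiplicity $N-r$, and the eigenvalue $1$ with
multiplicity $N-s$. Its remaining $r+s-N$ eigenvalues $t_i$ lie in $(0,1)$.

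Let $Z=\Lambda\cap\ker P$. This is a primitive sublattice, and it spans
$\ker T$ because $P$ is rational. The orthogonal projection of $\Lambda$ to
$Z^\perp\subset E$ has determinant $1/\det Z\le1$. The map $P$ carries this
projection isomorphically onto $P\Lambda$, and multiplies the determinant by
$\prod t_i$. The same argument applies to $P'$, so
\[
\det P\Lambda\le\prod t_i,\qquad \det P'\Lambda\le\prod(1-t_i).
\]
Both determinants are at most $1$. Since $t(1-t)\le1/4$, their product is at
most $4^{N-r-s}=2^{N-2r}\,2^{N-2s}$. After interchanging $L$ and $K$ if
necessary, we therefore have
\[
\det P\Lambda\le\min(1,2^{N-2r}).
\]

The group $P\bigl(\Lambda\cap(L\oplus K)\bigr)$ has index at most $D$ in
$P\Lambda$. It lies in $L\subset\Gamma$, so its nonzero vectors have square at
least $\mu$. Hence
\[
\mu\le\gamma_rD^{2/r}\min\bigl(1,2^{N/r-2}\bigr)
\le\gamma_rD^{2/r}\min\Bigl(1,\frac N{2r}\Bigr).
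\]
The last step uses $2^{u-2}\le u/2$ for $1\le u\le2$, which holds by
convexity. This contradicts \eqref{mu} and proves the claim.

By the claim, $L\otimes\R$ is spanned by some of the summands $\Lambda$. So
$L$ has finite index in a unimodular lattice, and $\det L$ is a square. By
Lemma~\ref{split}, $|H_1(M)|=\det L\cdot|H_1(U)|^2$ is a square.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The root lattice $D_4$ has $D_4^*/D_4\cong(\Z/2)^2$, and every vector of
$D_4^*$ has integer square. Let $M_0$ be the connected sum of $15$ copies of
the boundary of the $D_4$ plumbing. Then $H=H_1(M_0)\cong(\Z/2)^{30}$, and
the linking form satisfies $\lambda(h,h)=0$ for all $h\in H$.

\emph{Step 1: a colouring.} Let $\widehat H$ be the character group of $H$.
There is a function $f\colon\widehat H\setminus\{1\}\to\{\pm1\}$ that is
nonconstant on $B\setminus\{1\}$ for every subgroup $B$ of order $2^8$.
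Indeed, there are at most $2^{240}$ such subgroups. A uniformly random $f$ is
constant on a given $B\setminus\{1\}$ with probability $2^{-254}$. Fix such an
$f$, and put $f(1)=0$.

\emph{Step 2: the manifold.} For $h\in H$, let
$c_h=\sum_{\psi\in\widehat H}f(\psi)\psi(h)\in\Z$. We have
$\tau(\chi(h))=1-\chi(h)$, since $\chi(h)=\pm1$. Orthogonality of characters
gives
\[
-\sum_{h\in H}c_h\,\tau(\chi(h))=|H|\bigl(f(\chi)-f(1)\bigr)=|H|f(\chi).
\]
Let $C$ be a large integer. Apply Lemma~\ref{infect} once for each $h$, with
$j=-Cc_h$. We obtain a rational homology sphere $M$ with linking form
$(H,\lambda)$ and with $\rho(M,\chi)=\rho(M_0,\chi)+C|H|f(\chi)$. For $C$
large enough,
\begin{equation}\label{sign}
f(\chi)\,\rho(M,\chi)>30\qquad\text{for all }\chi\ne1 .
\end{equation}

\emph{Step 3: the complement has large first homology.} Suppose that $M$
embeds in $\#_n\CP$. Then $\Gamma=\Z^n$, with orthonormal basis
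$e_1,\dots,e_n$. The restriction of $x\in\Gamma$ to $H_2(U,M)$ is rationally
equal to $Px$. So \eqref{link} gives
\[
\lambda(\partial x,\partial y)=Px\cdot Py\bmod\Z .
\]
By \eqref{refl}, for each $i$ we have $Re_i=\pm e_{i'}$ for some $i'$. If
$i'\ne i$, then $Pe_i=(e_i\pm e_{i'})/2$ has square $1/2$. This contradicts
$\lambda(\partial e_i,\partial e_i)=0$. Hence $Pe_i\in\{0,e_i\}$ for all $i$,
and $\lambda$ vanishes identically on $\partial\Gamma$.

Since $\lambda$ is nonsingular, $\dim_{\F_2}\partial\Gamma\le15$. By
\eqref{MV}, $H_1(U)\oplus H_1(V)$ has dimension at least $15$. So one of its
two summands has dimension at least $8$.

\emph{Step 4: the contradiction.} Both $U$ and $V$ are positive definite, so
$\sigma(U)=b_2(U)$ and $\sigma(V)=b_2(V)$. Let $\chi\ne1$. If $\chi$ factors
through $H_1(U)$, then Lemma~\ref{CGbound} gives $\rho(M,\chi)\le30$, so
$f(\chi)=-1$ by \eqref{sign}. If $\chi$ factors through $H_1(V)$, then
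$-\rho(M,\chi)\le30$, so $f(\chi)=1$. By Step 3, $f$ is therefore constant on
the nontrivial elements of some subgroup of order $2^8$. This contradicts
Step 1.
\end{proof}

\begin{thebibliography}{AGL}

\bibitem[AGL]{AGL} P. Aceto, M. Golla and K. Larson, \emph{Embedding
3-manifolds in spin 4-manifolds}, J. Topol. 10 (2017), 301--323.

\bibitem[AP]{AP} P. Aceto and J. Park, \emph{Embedding lens spaces in definite
4-manifolds}, arXiv:1903.01260.

\bibitem[B]{B} S. Boyer, \emph{Realization of simply-connected 4-manifolds
with a given boundary}, Comment. Math. Helv. 68 (1993), 20--47.

\bibitem[CG]{CG} A. J. Casson and C. McA. Gordon, \emph{On slice knots in
dimension three}, Proc. Sympos. Pure Math. 32, Part 2, Amer. Math. Soc., 1978,
39--53.

\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings,
Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem[E]{E} A. L. Edmonds, \emph{Homology lens spaces in topological
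4-manifolds}, Illinois J. Math. 49 (2005), 827--837. Statement numbers refer
to arXiv:math/0112245.

\bibitem[EL]{EL} A. L. Edmonds and C. Livingston, \emph{Embedding punctured
lens spaces in four-manifolds}, Comment. Math. Helv. 71 (1996), 169--191.

\bibitem[F]{F} M. H. Freedman, \emph{The topology of four-dimensional
manifolds}, J. Differential Geom. 17 (1982), 357--453.

\bibitem[FQ]{FQ} M. H. Freedman and F. Quinn, \emph{Topology of 4-Manifolds},
Princeton University Press, 1990.

\bibitem[GL]{GL} P. M. Gilmer and C. Livingston, \emph{On embedding
3-manifolds in 4-space}, Topology 22 (1983), 241--252.

\bibitem[GK]{GK} M. Golla and M. Kegel, \emph{Lens spaces that cannot be
obtained by two integral surgeries}, arXiv:2610.16431.

\bibitem[KL]{KL} G. A. Kabatiansky and V. I. Levenshtein, \emph{Bounds for
packings on a sphere and in space}, Problems Inform. Transmission 14 (1978),
1--17.

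\bibitem[L]{L} R. A. Litherland, \emph{Cobordism of satellite knots}, in
Four-Manifold Theory, Contemp. Math. 35, Amer. Math. Soc., 1984, 327--362.

\bibitem[MH]{MH} J. Milnor and D. Husemoller, \emph{Symmetric Bilinear Forms},
Springer, 1973.

\bibitem[N]{N} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some
of their applications}, Math. USSR Izv. 14 (1980), 103--167.

\bibitem[S]{S} R. Stong, \emph{Simply-connected 4-manifolds with a given
boundary}, Topology Appl. 52 (1993), 161--167.

\end{thebibliography}
\end{document}
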